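\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\BE}{\begin{equation}}
\newcommand{\EE}{\end{equation}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Flat-space picture of gravity and the amplitude of the ether drift: phase-independent limits from nuclear spins}

\vspace*{8mm}
{\bf Abstract}
\end{center}
A light anisotropy of order $10^{-15}$ has been inferred from rotating resonators and attributed to a gravitational refractive index of the vacuum. Its phase is supposed to wander, so that it escapes the usual limits, which refer to coherent averages. We bound the amplitude itself, using published data. A noise-unbiased statistic shows that the original Berlin data do not contain the reported signal. If the optical metric also governs the Coulomb field, $^{21}$Ne data limit the daily amplitude to $6\cdot10^{-28}$, for arbitrary day-to-day phases. For a drift that fluctuates within seconds, we derive an inequality between its amplitude and the coherence of an atomic clock, valid for any isotropic statistics. For drift speeds of the proposed size, the amplitude is below $1.3\cdot10^{-22}$ in $95\%$ of five-second intervals, and the refractivity is a million times smaller than predicted.

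\section{Introduction}

An ether-drift experiment measures an amplitude and a phase. Consoli and Costanzo \cite{cc} observed that, if the phase changes between sessions, the usual averages can vanish while the amplitude does not. From the Berlin \cite{joint,peters} and D\"usseldorf \cite{antonini} data they extracted a daily amplitude $\hat A_0\simeq12\cdot10^{-16}$. They related it to the refractive index
\BE \label{first}
{\cal N}_{\rm vacuum}-1\simeq\frac{2GM_\oplus}{c^2R_\oplus}\simeq1.4\cdot10^{-9}
\EE
of a flat-space picture of gravity with a preferred frame. The proposal later became a model of a turbulent vacuum, in which the direction of the drift is random and the $10^{-15}$ short-term noise of the resonators is itself the signal \cite{pappalardo,cp,cp2}.

Meanwhile the limits on a constant anisotropy have reached $10^{-17}$ with vacuum resonators \cite{eisele} and $10^{-18}$ with sapphire \cite{nagel}. Stronger ones come from gravitational-wave interferometers and trapped ions \cite{other}. The best, about $10^{-28}$, is due to Flambaum and Romalis \cite{fr}. They computed the effect of an anisotropic Coulomb law on a deformed nucleus and applied it to a Hughes--Drever experiment \cite{hd} with $^{21}$Ne \cite{neon}. All these limits presuppose a stable phase, so none of them, as it stands, applies to the amplitude of Refs.~\cite{cc,cp}. A zero-mean signal can be bounded by the noise of resonators \cite{fluct}, but even the most stable lasers reach only $7\cdot10^{-18}$ \cite{lewis}.

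Here we obtain three phase-independent results:

i) the Berlin coefficients lack the handedness that the signal of Ref.~\cite{cc} must have, and disagree with its central value by almost six standard errors;

ii) for a drift that is steady during a day but arbitrary from day to day, $\hat A_0<6\cdot10^{-28}$, twelve orders of magnitude below the reported value;

iii) for a randomly oriented drift with the speeds specified in Sect.~6, the five-second amplitude is below $1.3\cdot10^{-22}$ for $95\%$ of the time. This is almost seven orders of magnitude below the proposed signal and more than four below the best laser instability.

The first result uses resonator data alone. The other two assume that the optical metric applies to the whole electromagnetic field, and they use the nuclear coupling of Ref.~\cite{fr}. We do not improve the limit of that paper on a constant anisotropy. What is new, to our knowledge, is the removal of phase coherence, and above all the inequality of Sect.~4.

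Sect.~2 collects the formalism and the data. Sect.~3 treats the daily amplitude. In Sect.~4 we derive the inequality for an irregular drift, and in Sect.~5 we evaluate it. Sect.~6 gives the limits on the refractive index and Sect.~7 our conclusions.

\section{Basic formalism and experimental data}

Let ${\bf v}(t)$ be the local drift velocity. The two-way speed of light along a unit vector ${\bf e}$, divided by its angular average, is
\BE \label{speed}
\frac{\bar c({\bf e})}{\bar c}=1+\frac12\kappa_{ij}e_ie_j,\qquad
\kappa_{ij}=-\frac{2B}{c^2}\Big(v_iv_j-\frac13v^2\delta_{ij}\Big).
\EE
The predicted parameter is $|B|=3({\cal N}_{\rm vacuum}-1)$ in Ref.~\cite{cc} and $|B|={\cal N}_{\rm vacuum}-1$ in Ref.~\cite{cp}. As in those papers, lengths refer to the flat metric, and the non-electromagnetic properties of matter are isotropic in the laboratory. Up to an overall sign, a resonator rotating in the horizontal plane gives
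\BE
\frac{\Delta\nu}{\nu_0}=C(t)\cos2\omega_{\rm rot}t+S(t)\sin2\omega_{\rm rot}t,\qquad
C+iS=A\,e^{2i\theta_0},\qquad A=\frac{|B|v_\perp^2}{2c^2},
\EE
where $v_\perp(t)$ and $\theta_0(t)$ are the magnitude and azimuth of the projected drift.

Suppose that during a session the drift is a fixed vector of magnitude $V$ and declination $\gamma$. With $\tau$ the sidereal angle,
\BE
C=C_0+C_{s1}\sin\tau+C_{c1}\cos\tau+C_{s2}\sin2\tau+C_{c2}\cos2\tau,
\EE
and similarly for $S$. Put $C_{mm}=(C_{sm}^2+C_{cm}^2)^{1/2}$, and likewise $S_{mm}$. At colatitude $\chi$, with $K=|B|V^2/c^2$, one has \cite{cc,peters}
\BE \label{cmm}
C_{11}=\tfrac14K|\sin2\gamma\sin2\chi|,\qquad C_{22}=\tfrac14K\cos^2\gamma\,(1+\cos^2\chi),
\EE
\BE \label{sc}
S_{sm}=-r_mC_{cm},\quad S_{cm}=r_mC_{sm},\qquad
r_1=\frac1{\cos\chi},\quad r_2=\frac{2\cos\chi}{1+\cos^2\chi}.
\EE
The phase-independent quantity of Ref.~\cite{cc} is
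\BE \label{Q}
Q^2=\tfrac12\left(C_{11}^2+S_{11}^2+C_{22}^2+S_{22}^2\right),\qquad
\hat A_0=(0.92\pm0.08)\,Q\le Q,
\EE
and the value reported for Berlin is $Q=(13.0\pm0.7\pm3.8)\cdot10^{-16}$.

Eq.~(\ref{speed}) follows from an optical metric \cite{cp}. If Maxwell's equations hold in that metric, the potential of a charge at rest is inversely proportional to the radar distance, and hence to $r/\bar c({\bf e})$. Apart from an isotropic factor, this gives the known result \cite{bailey}
\BE
\Phi({\bf r})=\frac qr\Big(1+\frac12\kappa_{ij}e_ie_j\Big),\qquad {\bf e}={\bf r}/r.
\EE
The mixed space-time components of the metric are odd under parity and cause no first-order level shift. By the Wigner--Eckart theorem, a nucleus of spin $I\ge1$ acquires the energy
\BE \label{W}
W=-\frac{2Bv^2}{c^2}\,M\,\frac{3({\bf I}\cdot\hat{\bf v})^2-I(I+1)}{I(2I-1)}.
\EE
For a uniformly charged nucleus with charge $Z$, mass number $A_N$ and quadrupole moment $Q_N$, Flambaum and Romalis find \cite{fr}
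\BE \label{M}
M=0.055\,\frac{Z-1}{A_N}\,\frac{Q_N}{{\rm fm}^2}\ {\rm MeV}.
\EE

Besides the 27 Berlin sessions tabulated in Ref.~\cite{cc}, we use three experiments.

The $^{21}$Ne comagnetometer \cite{neon} measured four components of the anisotropy in celestial axes: $\kappa^X=2\kappa_{YZ}$, $\kappa^Y=2\kappa_{XZ}$, $\kappa^Z=2\kappa_{XY}$ and $\kappa^-=\kappa_{XX}-\kappa_{YY}$. They were fitted day by day over three months, and the daily values scatter with a reduced chi-square between 2 and 4. The results are given as equivalent magnetic fields. In the calibration of Ref.~\cite{fr}, 1~fT corresponds to $|\kappa|=1.94\cdot10^{-28}$.

Sepiol et al.\ \cite{sepiol} studied the transition $|F,m\rangle=|4,0\rangle\leftrightarrow|3,1\rangle$ of one $^{43}$Ca$^+$ ion at 146~G. Ramsey and randomized-benchmarking measurements gave a memory error below $10^{-4}$ for delays up to 50~ms. The loss of Ramsey contrast is three times the memory error.

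Szmuk et al.\ \cite{szmuk} ran a clock on the 6.835~GHz transition $|1,-1\rangle\leftrightarrow|2,1\rangle$ of trapped $^{87}$Rb near 3.23~G, with a Ramsey time of 5~s. In an 18-hour run the shot-to-shot Allan deviation was $2.0\cdot10^{-13}$, or $1.5\cdot10^{-13}$ after correction for the atom number.

The last two experiments were not designed to test relativity. In both, the atoms are held at rest on the Earth in ultra-high vacuum, which is the situation for which Eq.~(\ref{first}) was proposed.

\section{The daily amplitude of the signal}

The measured $Q$ has the familiar positive bias of a noisy amplitude \cite{rice}. If the eight coefficients have a common Gaussian error $\sigma$, the propagated error is $\Delta Q=\sigma/\sqrt2$. With no signal, $Q/\Delta Q$ is then a chi variable with eight degrees of freedom, whose mean is $2.74$. Ref.~\cite{cc} associated a null result with values of $1.3$--$1.6$ and found $3.6$. Some excess therefore remains, and we need to know whether it has the structure of a drift.

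Borrowing the idea of a rotary spectrum \cite{gonella}, we define for each session
\BE \label{H}
H=\sum_{m=1,2}\left(C_{sm}S_{cm}-C_{cm}S_{sm}\right).
\EE
Each term is a $2\times2$ determinant. A shift of the sidereal phase multiplies the matrix by a rotation on one side, and a shift of the turntable phase does so on the other. Thus $H$ is unaffected by both phase errors considered in Ref.~\cite{cc}. It also contains no squares. Zero-mean errors that are uncorrelated between $C$ and $S$ therefore leave it unbiased, however large they are.

For a true signal, Eq.~(\ref{sc}) gives $H=\sum_m r_mC_{mm}^2$ and $Q^2=\frac12\sum_m(1+r_m^2)C_{mm}^2$. In Berlin $r_1=1.26$ and $r_2=0.97$, so that
\BE \label{HQ}
H\le Q^2\le1.03\,H.
\EE
The value $Q=13.0\cdot10^{-16}$ thus requires $H\ge164\cdot10^{-32}$.

\begin{table}[ht]
\caption{The values of $H$, in units of $10^{-32}$, obtained from Tables 1 and 2 of Ref.~\cite{cc} in the order of their rows.}
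\begin{center}
\begin{tabular}{l|rrrrrrrrr}
\hline
1--9 & $-115$ & 76 & 36 & 62 & $-68$ & 19 & 43 & 319 & $-101$\\
10--18 & 14 & $-6$ & 62 & $-74$ & $-58$ & $-57$ & $-388$ & 62 & 121\\
19--27 & 125 & $-387$ & $-42$ & $-37$ & $-258$ & 30 & 207 & $-6$ & 108\\
\hline
\end{tabular}
\end{center}
\end{table}

Table 1 has 14 positive and 13 negative entries. Their mean, with the standard error computed from their scatter, is
\BE
\bar H=(-12\pm30)\cdot10^{-32}.
\EE
This lies $5.9$ standard errors below the required value. It gives $Q_{\rm rms}<6.4\cdot10^{-16}$ at $95\%$ one-sided confidence. The test cannot be applied to the D\"usseldorf coefficients, because Eq.~(\ref{sc}) was imposed in their fit.

The neon experiment gives a much stronger limit. Its published means would be insensitive to a wandering phase, but its published scatter is not. For $N$ daily values $x_i$ with inverse-variance weights $w_i$ and reduced chi-square $\chi^2_{\rm red}$, the weighted mean square is identically
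\BE
\|x\|^2\equiv\frac{\sum w_ix_i^2}{\sum w_i}=\bar x^2+\frac{(N-1)\chi^2_{\rm red}}{\sum w_i}.
\EE
We take $N\le100$, $\chi^2_{\rm red}\le4$ and $(\sum w_i)^{-1}\le\sigma^2$, where $\sigma$ is now the quoted statistical error of the mean. This is conservative, since Ref.~\cite{neon} has already enlarged its errors for the excess scatter.

Let $s_i$ be the true daily values. Projecting $x$ on the direction of $s$ gives $\|s\|\le\|x\|+|\xi|$, where $\xi$ is the component of the noise in that one direction. For independent daily errors, $\xi$ has the standard deviation of the weighted mean, which is at most $2\sigma$. Allowing two such deviations and the quoted systematic error, we obtain
\BE \label{s}
\|s\|\le\sqrt{\bar x^2+396\,\sigma^2}+4\sigma+\sigma_{\rm sys}.
\EE

\begin{table}[ht]
\caption{The East--West results of Ref.~\cite{neon} and the limits (\ref{s}), in fT.}
\begin{center}
\begin{tabular}{lrrrr}
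\hline
Component & $\bar x$ & $\sigma$ & $\sigma_{\rm sys}$ & limit on $\|s\|$\\
\hline
$X$ & $0.75$ & 0.39 & 0.50 & 9.9\\
$Y$ & $-0.42$ & 0.36 & 0.33 & 9.0\\
$Z$ & $-0.23$ & 0.19 & 0.13 & 4.7\\
$-$ & $0.04$ & 0.19 & 0.20 & 4.8\\
\hline
\end{tabular}
\end{center}
\end{table}

From Eq.~(\ref{speed}),
\BE \label{k12}
\kappa_1\equiv\sqrt{(\kappa^X)^2+(\kappa^Y)^2}=2K|\sin2\gamma|,\qquad
\kappa_2\equiv\sqrt{(\kappa^Z)^2+(\kappa^-)^2}=2K\cos^2\gamma.
\EE
Eqs.~(\ref{cmm})--(\ref{Q}) then give, at any latitude,
\BE
Q^2=\frac{1-\cos^4\chi}{32}\,\kappa_1^2+\frac{(1+\cos^2\chi)^2+4\cos^2\chi}{128}\,\kappa_2^2
\le\frac{\kappa_1^2}{32}+\frac{\kappa_2^2}{16}.
\EE
With Table 2, the root mean square of $Q$ over the days of observation is at most $2.9$~fT. Hence
\BE \label{daily}
(\hat A_0)_{\rm rms}\le Q_{\rm rms}<6\cdot10^{-28}.
\EE
No relation between the drifts on different days has been assumed. The linear response of the comagnetometer is checked in Ref.~\cite{neon} by the gyroscopic signal of the Earth's rotation, which agreed with the calibration to $10\%$.

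\section{The amplitude of an irregular signal}

The drift of Refs.~\cite{cp,cp2} changes direction within seconds and would largely disappear from a daily fit. For a time window of length $T$, we therefore consider
\BE
A_T=\Big|\frac1T\int_0^T(C+iS)\,dt\Big|,\qquad
a_T^2=\frac1T\int_0^Ta^2(t)\,dt,\qquad a(t)=\frac{|B|v^2(t)}{2c^2}.
\EE
Here $A_T$ is the amplitude that ideal resonators would record in the window, while $a_T$ measures the instantaneous strength of the drift.

One expects the interaction (\ref{W}) to destroy Ramsey fringes. Three things prevent a simple noise estimate. The signal need not be Gaussian, the atomic phase is known only modulo $2\pi$, and at the proposed strength even the higher orders in $W$ can contribute appreciable phases. The following argument deals with all three.

Consider a transition in an $S_{1/2}$ ground state with half-integer $I\ge3/2$, in a bias field along the unit vector ${\bf b}$. Let each of the two levels be separated from all others by at least $\hbar\Delta$. We make three assumptions.

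(a) The drift is uniform over the atomic sample and obeys $a(t)\le a_{\max}$, with
\BE
\rho\equiv\frac{8|M|a_{\max}}{\hbar\Delta}<1.
\EE
It is slow on the scale $1/\Delta$, which is less than $0.1~\mu$s below. As usual for clock shifts, we treat the levels as following it adiabatically and the pulses as instantaneous.

(b) The probability of a history ${\bf v}(t)$ is unchanged when the whole history is rotated about an axis perpendicular to ${\bf b}$, and $A_T$ refers to the plane normal to this axis. For an isotropic drift this holds for any ${\bf b}$, and all planes are equivalent. No other property of the distribution or of the spectrum is needed.

(c) The technical phase noise is independent of the drift.

Let $D$ be the absolute difference of $\langle({\bf I}\cdot{\bf b})^2\rangle$ between the two levels, and let the phase coherence observed after the time $T$ be at least $1-\epsilon$. For an integer $n\ge1$, define
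\BE \label{const}
\lambda=\frac{9D|M|}{I(2I-1)\hbar},\qquad
g=\frac{128M^2}{\pi\hbar^2\lambda\Delta(1-\rho)},
\EE
\BE
\delta=\frac{T\Delta\,\rho^{n+1}}{1-\rho},\qquad
\epsilon'=\Big(\sqrt\epsilon+\frac{\delta}{\sqrt2}\Big)^2.
\EE
We shall show that, for any $p\ge2n\epsilon'$,
\BE \label{main}
A_T\le\frac{\pi\sqrt{\epsilon'/p}+2\delta}{\lambda T}+g\,a_T^2
\qquad\mbox{with probability at least }1-p.
\EE

We begin with the phase produced by one fixed history. Give ${\bf b}$ the azimuth $\psi$, put $u=2\psi$, and call $\varphi(u)$ the time integral of the shift of the transition frequency. In a state of definite $m$, the numerator in Eq.~(\ref{W}) has the expectation value
\[
\big\langle3({\bf I}\cdot{\bf b})^2-I(I+1)\big\rangle\,\frac{3({\bf b}\cdot\hat{\bf v})^2-1}{2}.
\]
Since $({\bf b}\cdot{\bf v})^2=\frac12v_\perp^2[1+\cos(u-2\theta_0)]$, the part of the first-order shift that depends on $u$ is $\pm\lambda A\cos(u-2\theta_0)$. The first-order phase is therefore
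\BE \label{phi1}
\varphi_1(u)={\rm const}+\lambda TA_T\cos(u-u_0).
\EE
Thus the atom responds to the same combination $C+iS$ as the resonators.

To control the higher orders, note that $\|W\|=4|M|a(t)\le\rho\hbar\Delta/2$. Eliminating the other levels from the eigenvalue equation shows that each energy differs from its first-order value by at most $\|W\|^2/(\hbar\Delta-2\|W\|)$. Adding the two levels and integrating, we get
\BE \label{rem1}
|\varphi-\varphi_1|\le\frac{32M^2Ta_T^2}{\hbar^2\Delta(1-\rho)}=\frac\pi4\,\lambda Tg\,a_T^2.
\EE
If $W$ is replaced by $zW$, each of the two energies is analytic for $|z|<1/\rho$ and moves by at most $\hbar\Delta/2$ \cite{kato}. By Cauchy's estimate, the term of order $j$ in the transition frequency is at most $\Delta\rho^j$. This term is an even polynomial of degree at most $2j$ in $\hat{\bf v}$, invariant under rotations about ${\bf b}$. It is therefore a polynomial of degree at most $j$ in $({\bf b}\cdot\hat{\bf v})^2$. It follows that the phase $\varphi_n(u)$, computed through order $n$, is a real trigonometric polynomial of degree at most $n$, and that
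\BE \label{remn}
|\varphi-\varphi_n|\le\delta.
\EE

We next bring in the measurement. Write $\langle\cdot\rangle_u$ for the average over $u$ and ${\rm E}$ for the average over histories, and define
\BE
\ell[f]=1-|\langle e^{if}\rangle_u|=\min_\beta\,\langle1-\cos(f-\beta)\rangle_u.
\EE
By (c), technical noise can only reduce the coherence, so $|{\rm E}\,e^{i\varphi}|\ge1-\epsilon$. By (b), ${\rm E}\,e^{i\varphi(u)}$ does not depend on $u$. Hence ${\rm E}\,\ell[\varphi]\le\epsilon$. Now $\sqrt{2\ell[f]}$ is the root-mean-square distance of $e^{if}$ from the constants of unit modulus. Eq.~(\ref{remn}) and the triangle inequality thus give $\sqrt{\ell[\varphi_n]}\le\sqrt{\ell[\varphi]}+\delta/\sqrt2$, and so
\BE \label{El}
{\rm E}\,\ell[\varphi_n]\le\epsilon'.
\EE

The ambiguity modulo $2\pi$ is removed by the following property. If $f$ is a real trigonometric polynomial of degree at most $n$, whose first harmonic has amplitude $x$, then
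\BE \label{alt}
\mbox{either}\quad\ell[f]>\frac1{2n}\qquad\mbox{or}\quad x^2\le\pi^2\ell[f].
\EE
To prove it, let the range of $f$ be $[f_0-R,f_0+R]$, and suppose first that $R\ge\pi/2$. The Bernstein--Szeg\H{o} inequality \cite{be} states that $|f'|\le n\sqrt{R^2-(f-f_0)^2}$. In one period $f$ takes every interior value of its range at least twice. Changing variable to $y=f-f_0$, we find for every $\beta$
\BE
\langle1-\cos(f-\beta)\rangle_u\ge\frac1{\pi n}\int_{-R}^{R}\frac{1-\cos(y+f_0-\beta)}{\sqrt{R^2-y^2}}\,dy
=\frac{1-J_0(R)\cos(f_0-\beta)}{n}.
\EE
The Bessel function obeys $|J_0(R)|<0.48$ for $R\ge\pi/2$, which gives the first alternative.

If instead $R<\pi/2$, every difference $d=f(u)-f(u')$ has $|d|<\pi$, so that $1-\cos d\ge2d^2/\pi^2$. The variance of $f$ is at least $x^2/2$ by Parseval's identity. Therefore
\BE
2\ell[f]\ge1-|\langle e^{if}\rangle_u|^2=\langle1-\cos d\rangle_{u,u'}
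\ge\frac4{\pi^2}{\rm Var}\,f\ge\frac{2x^2}{\pi^2},
\EE
which is the second alternative.

We can now conclude. By Eq.~(\ref{El}) and Markov's inequality, $\ell[\varphi_n]<\epsilon'/p\le1/(2n)$ with probability at least $1-p$. For these histories, Eq.~(\ref{alt}) bounds the first harmonic of $\varphi_n$ by $\pi\sqrt{\epsilon'/p}$. The first harmonic of a real function is at most $4/\pi$ times its maximum modulus. By Eqs.~(\ref{rem1}) and (\ref{remn}), the first harmonics of $\varphi_n$ and $\varphi_1$ thus differ by at most $2\delta+\lambda Tga_T^2$. Together with Eq.~(\ref{phi1}), this proves Eq.~(\ref{main}).

The drift might be invariant only under rotations about the vertical. Eq.~(\ref{main}) then holds as written for a horizontal bias field. If ${\bf b}$ makes an angle $\vartheta\neq0$ with the vertical, $\varphi_n$ has degree $2n$ in $\psi$, and the same proof applies to its second harmonic. One must require $p\ge4n\epsilon'$ and divide the right-hand side by $\sin^2\vartheta$.

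\section{The limits on $A_T$ and their uncertainty}

For an $S_{1/2}$ level with total projection $m$ and electron spin ${\bf s}$,
\BE
\langle({\bf I}\cdot{\bf b})^2\rangle=m^2-2m\langle{\bf s}\cdot{\bf b}\rangle+\tfrac14.
\EE
In $^{43}$Ca$^+$ at 146~G, the electron Zeeman splitting is $0.127$ times the hyperfine splitting. The Breit--Rabi formula then gives $\langle{\bf s}\cdot{\bf b}\rangle=-0.063$ for both levels, so that $D=1.126$. In $^{87}$Rb both levels have $\langle{\bf s}\cdot{\bf b}\rangle\simeq1/4$, so that $D=1$. For $\Delta$ we take the Zeeman spacings, rounded down. The quadrupole moments are from Ref.~\cite{pyykko}.

For calcium, the data of Sect.~2 give $\epsilon=3\cdot10^{-4}$. For rubidium, each shot measures the common phase of the cloud, and the published fringes consist of single shots. The corrected Allan deviation first falls as for white noise, has a shoulder near $10^3$~s, and is about $10^{-14}$ beyond $10^4$~s. To allow for the slow components, we adopt a total root-mean-square fluctuation of $4\cdot10^{-13}$, twice the uncorrected shot-to-shot value. This is our estimate from the published summary. It corresponds to $0.086$~rad, so that $\epsilon\le\frac12(0.086)^2<4\cdot10^{-3}$. In both cases we assume that the direction of the drift is randomized many times within a few hours, so that the runs sample its distribution.

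\begin{table}[ht]
\caption{The quantities entering Eq.~(\ref{main}), for $n=6$.}
\begin{center}
\begin{tabular}{lll}
\hline
 & $^{43}$Ca$^+$ & $^{87}$Rb\\
\hline
$I$ & $7/2$ & $3/2$\\
$Q_N$ [fm$^2$] & $-4.08$ & $13.35$\\
$|M|$ [MeV] & $0.0992$ & $0.304$\\
$\lambda$ [s$^{-1}$] & $7.27\cdot10^{19}$ & $1.385\cdot10^{21}$\\
$\Delta/2\pi$ [MHz] & $45$ & $2.2$\\
$T$ [s] & $0.05$ & $5$\\
$a_{\max}$ (assumed) & $10^{-14}$ & $10^{-16}$\\
$\rho$ & $0.0426$ & $0.0267$\\
$\delta$ & $3.8\cdot10^{-3}$ & $7\cdot10^{-4}$\\
$\epsilon'$ & $4.0\cdot10^{-4}$ & $4.06\cdot10^{-3}$\\
$g$ & $4.7\cdot10^{13}$ & $4.7\cdot10^{14}$\\
\hline
\end{tabular}
\end{center}
\end{table}

Both columns of Table 3 satisfy $2n\epsilon'\le0.05$. In at least $95\%$ of the windows, therefore,
\begin{align}
A_{50\,{\rm ms}}&<8\cdot10^{-20}+4.7\cdot10^{13}\,a_T^2 &&(a_{\max}=10^{-14}),\label{ca}\\
A_{5\,{\rm s}}&<1.3\cdot10^{-22}+4.7\cdot10^{14}\,a_T^2 &&(a_{\max}=10^{-16}).\label{rb}
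\end{align}
Calcium covers the proposed strength because of its large level spacing. For $a_T=10^{-15}$, the right-hand side of Eq.~(\ref{ca}) is $5\cdot10^{-17}$, whereas a drift that resonators can follow has $A_{50\,{\rm ms}}$ comparable to $a_T$. Once that range is excluded, rubidium provides the stronger limit.

The main uncertainty is the nuclear model behind Eq.~(\ref{M}). The limit (\ref{daily}) and the constant terms in Eqs.~(\ref{ca}) and (\ref{rb}) scale as $1/|M|$, and the quadratic terms scale as $|M|$. To hide a $10^{-15}$ signal below the constant term of Eq.~(\ref{ca}), the true $M$ would have to be about $10^4$ times smaller than the value inferred from the measured quadrupole moment.

\section{Limits on the refractive index of the vacuum}

We now translate the amplitudes into limits on $B$. For a drift that is steady during each day, Eq.~(\ref{k12}) and Table 2 give $(K\cos^2\gamma)_{\rm rms}<7\cdot10^{-28}$. Take the speed and declination of our motion through the microwave background, $V=370$~km/s and $\gamma=-7^\circ$, and leave the right ascension free on every day. Then
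\BE \label{B1}
|B|<5\cdot10^{-22}.
\EE

For the irregular drift, the typical proposed speed is 300~km/s \cite{cp2}. We do not select a particular random process. Besides (a)--(c), we require only that $v\le1000$~km/s and that, for each of the two values of $T$, more than $5\%$ of the windows satisfy both
\BE \label{vel}
\Big|\frac1T\int_0^T(v_x+iv_y)^2dt\Big|\ge(200\ {\rm km/s})^2,\qquad
\frac1T\int_0^Tv^4dt\le(400\ {\rm km/s})^4.
\EE
We examine the range $|B|\le4.2\cdot10^{-9}$, $a(t)\le10^{-14}$. It contains both predicted values of $B$ and allows peaks ten times larger than the proposed signal.

In the windows (\ref{vel}), $A_T\ge2.2\cdot10^{-7}|B|$ and $a_T\le8.9\cdot10^{-7}|B|$. Some of these windows must obey Eq.~(\ref{ca}), so that
\BE
2.2\cdot10^{-7}|B|<8\cdot10^{-20}+38B^2.
\EE
In our range $38|B|<1.6\cdot10^{-7}$, which gives $|B|<1.4\cdot10^{-12}$. It follows that $a(t)<10^{-17}$ at all times, and Eq.~(\ref{rb}) becomes applicable. The same reasoning now gives
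\BE
2.2\cdot10^{-7}|B|<1.3\cdot10^{-22}+380B^2.
\EE
Since $380|B|<6\cdot10^{-10}$, we obtain
\BE \label{B2}
|B|<6\cdot10^{-16}.
\EE
The quadratic term in Eq.~(\ref{rb}) is then below $10^{-26}$ in every window. Therefore
\BE \label{final}
A_{5\,{\rm s}}<1.3\cdot10^{-22}\qquad\mbox{in at least $95\%$ of the windows.}
\EE

In either convention ${\cal N}_{\rm vacuum}-1\le|B|$. A refractivity tied to the preferred frame is thus smaller than Eq.~(\ref{first}) by a factor of more than $10^{12}$ in the case (\ref{B1}), and of more than $10^6$ in the case (\ref{B2}).

\section{Summary and conclusions}

A vanishing coherent average does not imply a vanishing amplitude, as Ref.~\cite{cc} correctly stressed. We have therefore bounded the amplitude directly.

The statistic $H$ has the same phase invariance as $Q$ but no noise bias. In the Berlin data it is $(-12\pm30)\cdot10^{-32}$, where the reported signal requires at least $164\cdot10^{-32}$. The scatter of the neon data gives $\hat A_0<6\cdot10^{-28}$ in place of $\hat A_0\simeq1.2\cdot10^{-15}$. For an irregular drift, Eq.~(\ref{main}) turns a measured atomic coherence into a limit on the amplitude, without a model of the fluctuations. With existing calcium and rubidium data it leads to Eqs.~(\ref{B2}) and (\ref{final}).

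These conclusions have a definite scope. The nuclear limits would not apply to a medium that affects propagating light but not the Coulomb field inside nuclei, or to one with additional couplings to matter that cancel Eq.~(\ref{W}). For a drift so fast that it violates Eq.~(\ref{vel}), we have established only Eqs.~(\ref{ca}) and (\ref{rb}), including their quadratic terms. Finally, a flat-space description with no observable preferred frame predicts no anisotropy and is not tested here.

Within this scope, the $10^{-15}$ fluctuations of optical resonators are not an ether drift, and the data agree with the local isotropy required by General Relativity.

\end{document}
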